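\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\title{Mordell's Problem through Seven Points:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Mordell's problem is to maximize the product of the squared distances between $n$ complex numbers whose squared moduli have a given sum. Ji, Xu and Yu showed that the maximizer is a regular polygon for $2\le n\le5$ and a regular polygon with its center for $6\le n\le9$. For $n\ge5$ the known proofs rest on computer algebra or interval subdivision. We prove the cases $2\le n\le7$, including uniqueness, without either. The logarithm is replaced by an interpolating polynomial of degree at most five, and the stationary equations reduce its sum over pairs to a few moments. This simplifies only part of the theorem. For eight and nine points we do not recover the sharp result, and bound the maximum only within factors $1.12$ and $1.23$.
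\end{abstract}

\section{Introduction and main results}
For $n\ge2$ and $z\in\mathbb C^n$, put $N=\binom n2$ and
\[
Q(z)=\sum_i|z_i|^2,\qquad \Delta(z)=\prod_{i<j}|z_i-z_j|^2,\qquad M_n=\max_{Q(z)=n}\Delta(z).
\]
Denote by $P_n$ the set of $n$th roots of unity, and by $S_n$ the roots of $X^n-X$ multiplied by $\sqrt{n/(n-1)}$. Both satisfy $Q=n$. Evaluating the derivatives of the two polynomials at their roots gives
\[
\Delta(P_n)=n^n,\qquad C_n:=\Delta(S_n)=(n-1)^{n-1}\Bigl(\frac n{n-1}\Bigr)^N .
\]

\begin{theorem}\label{main}
For $2\le n\le5$ one has $M_n=n^n$, attained only by $P_n$. For $n=6,7$ one has $M_n=C_n$, attained only by $S_n$. Uniqueness is up to rotation and relabeling.
\end{theorem}

Mordell settled three points \cite{mordell} and Lin four \cite{lin}. Chalk observed that $S_n$ beats $P_n$ once $n\ge6$ \cite{chalk}. Wang settled five points by Gr\"obner elimination \cite{wang}, and Xu, Dou and Yu shortened the comparison that follows the elimination \cite{xu}. Ji, Xu and Yu then proved that $S_n$ is the unique maximizer for $6\le n\le9$ \cite{jxy}. They use a Magma computation for six points, the computer classification of Faug\`ere and Svartz \cite{fs} for seven, and interval certificates for eight and nine.

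Theorem~\ref{main} is therefore not new, and it is weaker than the main theorem of \cite{jxy}: \emph{the sharp cases $n=8,9$ are not reproved here}. The contribution is a single method that replaces the computations for five, six and seven points. It uses no result of the papers above and classifies no equilibria. Every numerical step can be repeated on a pocket calculator.

Several ingredients are borrowed. Hermite interpolation of the potential is the standard device for energy bounds on spheres \cite{yudin,ck}. The moment relations \eqref{mom} are known in vortex theory \cite{aref} and are used in \cite{wang}. The second-variation bound and its application to powers of $z$ come from \cite[Sec.~4]{jxy}, where they restrict the domain of a three-variable inequality. Our inequality for pairs has only one variable. The stationary equations are applied after summation, where they control the angular terms and leave an inequality for the radii.

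Section 2 derives the identities and treats up to five points. Section 3 treats six and seven points. Section 4 gives the weaker bound for eight and nine. The appendix lists the coefficients used in Section 3.

\section{Two through five points and common reductions}
\subsection{Necessary conditions at a maximizer}
A maximizer exists by compactness, and its points are distinct. Fix one and scale it so that $Q=q$, where $q=n$ for $n\le5$ and $q=n-1$ for $n=6,7$. The candidate then has its polygon on the unit circle, and its product is $q^q$. Hence
\[
T:=\log\Delta(z)-q\log q\ge0 .
\]
Put $\kappa=N/q$, $d_{ij}=|z_i-z_j|^2$, $u=|z|^2$ and $e=u-1$. Angle brackets denote the sum over the $n$ points. We use the moments
\begin{gather*}
c_k=\s{u^k},\qquad p_k=\s{z^k},\qquad \delta=\s{ue},\qquad V=\s{e^2},\qquad W_k=\s{u^ke^2},\qquad W=W_1,\\
y_k=\s{e^2z^k},\qquad y_2'=\s{ue^2z^2}.
\end{gather*}
Thus $\delta=V$ for $n\le5$ and $\delta=V-1$ for $n=6,7$. In both cases
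\begin{equation}\label{radial}
\begin{aligned}
c_2&=q+\delta,& c_4&=q+3\delta+2W+W_2,\\
c_3&=q+2\delta+W,\qquad& c_5&=q+4\delta+3W+2W_2+W_3 .
\end{aligned}
\end{equation}

\begin{lemma}\label{stat}
The maximizer satisfies
\begin{equation}\label{force}
\sum_{j\ne i}\frac1{z_i-z_j}=\kappa\bar z_i ,
\end{equation}
and consequently
\begin{equation}\label{mom}
\begin{gathered}
p_1=\s{uz}=0,\qquad \kappa\s{uz^2}=(n-\tfrac32)p_2,\\
\kappa\s{uz^3}=(n-2)p_3,\qquad \kappa\s{uz^4}=(n-\tfrac52)p_4+\tfrac12p_2^2 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{stable}
\Bigl\langle\Bigl(2u-\frac{n-1}\kappa\Bigr)^2\Bigr\rangle\le c_2,\quad
\Bigl\langle u\Bigl(3u-\frac{2n-3}\kappa\Bigr)^2\Bigr\rangle\le c_3,\quad
\Bigl\langle\Bigl|z^2\Bigl(4u-\frac{3n-6}\kappa\Bigr)-\frac{p_2}\kappa\Bigr|^2\Bigr\rangle\le c_4 .
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity, every $w$ satisfies
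\[
\log\Delta(w)-\log\Delta(z)\le N\log(Q(w)/q)\le\kappa(Q(w)-q).
\]
So $z$ maximizes $\log\Delta-\kappa Q$ on $\mathbb C^n$, and the first variation gives \eqref{force}. Multiplying by $z_i^k$ and summing gives $\kappa\s{\bar zz^k}=\sum_{i<j}(z_i^k-z_j^k)/(z_i-z_j)$. The cases $k=0,2,3,4,5$ are \eqref{mom}.

Define the symmetric matrix $A$ by $(Av)_i=\kappa^{-1}\sum_{j\ne i}(v_i-v_j)/(z_i-z_j)^2$. The second variation gives $-\re v^TAv\le\|v\|^2$. Varying the phase of $v$ gives $|v^TAv|\le\|v\|^2$, and polarization gives $2|w^TAv|\le\|v\|^2+\|w\|^2$. With $w=\overline{Av}$ we obtain $\|Av\|\le\|v\|$. For $v=z^k$ we compute $Av$ from \eqref{force} and
\[
\frac{z_i^k-z_j^k}{(z_i-z_j)^2}=\frac{kz_i^{k-1}}{z_i-z_j}-\sum_{l=0}^{k-2}(k-1-l)z_i^{k-2-l}z_j^l .
\]
The cases $k=2,3,4$ are \eqref{stable}.
\end{proof}

One more identity is needed for five and six points. Write $F(X)=\prod(X-z_i)=X^n+b_2X^{n-2}+\dots+b_n$. Newton's identities give
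\[
b_2=-\tfrac12p_2,\qquad b_3=-\tfrac13p_3,\qquad b_4=\tfrac18p_2^2-\tfrac14p_4,\qquad b_5=\tfrac16p_2p_3-\tfrac15p_5 .
\]
Equation \eqref{force} says that $F''(z_i)=2\kappa\bar z_iF'(z_i)$. Therefore
\begin{equation}\label{top}
\s{\bar z^{\,n-2}(2\kappa\bar zF'-F'')}=0 .
\end{equation}
This expresses $|p_{n-1}|^2$ through the other moments.

\subsection{A common summation argument}
\begin{lemma}\label{hermite}
Let $\Pi$ be a monic polynomial with $m$ distinct positive roots, called nodes. Let $h$ be the polynomial of degree at most $2m-1$ that agrees with $\log$ in value and derivative at the nodes. Then for $d>0$,
\[
h(d)-\log d=\varepsilon(d)\Pi(d)^2,\qquad \varepsilon(d)=\int_0^\infty\frac{dt}{(d+t)\Pi(-t)^2}.
\]
In particular $\varepsilon$ is positive and decreasing.
\end{lemma}
\begin{proof}
The corresponding interpolant of $1/(d+t)$ is $(1-\Pi(d)^2/\Pi(-t)^2)/(d+t)$. Insert this in $\log d=\int_0^\infty\bigl((1+t)^{-1}-(d+t)^{-1}\bigr)\,dt$.
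\end{proof}

To sum $h$ over pairs we need $D_k=\sum_{i<j}d_{ij}^k$. From now on, products of complex moments such as $\bar p_2y_2$ stand for their real parts. The binomial theorem gives
\[
D_k=\tfrac12\sum_{a,b=0}^k(-1)^{a+b}\tbinom ka\tbinom kb\s{z^a\bar z^b}\s{z^{k-a}\bar z^{k-b}} .
\]
Since $p_1=\s{uz}=0$, we have $\s{u^2z}=y_1$ and
\begin{equation}\label{D}
\begin{aligned}
D_1&=nq,\qquad D_2=nc_2+2q^2+|p_2|^2,\qquad D_3=nc_3+9qc_2+6\bar p_2\s{uz^2}-|p_3|^2,\\
D_4&=nc_4+16qc_3+18c_2^2+12\bar p_2\s{u^2z^2}+16|\s{uz^2}|^2-8\bar p_3\s{uz^3}+|p_4|^2,\\
D_5&=nc_5+25qc_4+100c_2c_3-100|y_1|^2+20\bar p_2\s{u^3z^2}+100\overline{\s{uz^2}}\s{u^2z^2}\\
&\qquad-20\bar p_3\s{u^2z^3}-25|\s{uz^3}|^2+10\bar p_4\s{uz^4}-|p_5|^2 .
\end{aligned}
\end{equation}
The mixed moments are reduced by \eqref{mom} and
\begin{equation}\label{jets}
u^2=2u-1+e^2,\qquad u^3=3u-2+(u+2)e^2 .
\end{equation}
We write $D_k^*$ for the value of $D_k$ at the candidate, and $h_k$ for the coefficient of $d^k$ in $h$.

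\subsection{Two through five points}
For $n=2,3$ the arithmetic-geometric mean inequality and $D_1=n^2$ give $T\le0$. Equality requires all distances to be equal, which gives $P_n$. For $n=4,5$ the first inequality of \eqref{stable} gives $V\le n/3$.

\paragraph{Four points.}
Take the nodes $2,4$. Then $h_3=\eta=(3-4\log2)/16=0.01421\ldots$ and $h_2=-\frac1{16}-9\eta$. Also
\[
D_2-D_2^*=4V+|p_2|^2,\qquad D_3-D_3^*=44V+4W+10|p_2|^2-|p_3|^2 .
\]
Hence
\[
T\le\sum_{i<j}h(d_{ij})-4\log4=\s{e^2(4\eta u+8\eta-\tfrac14)}-(\tfrac1{16}-\eta)|p_2|^2-\eta|p_3|^2 .
\]
Since $V\le4/3$, every $u$ is below $2.2$, so $4\eta u+8\eta<\frac14$. Thus $T\ge0$ forces every point onto the unit circle and every $d_{ij}$ to be a node. The points form a square.

\paragraph{Five points.}
Take $\Pi=d^2-5d+5$, whose roots are the squared distances in $P_5$. Then
\[
h_3=\eta=\tfrac15-\tfrac4{5\sqrt5}\log\tfrac{1+\sqrt5}2=0.027836\ldots,\qquad h_2=-\tfrac1{10}-\tfrac{15}2\eta .
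\]
Here $D_2-D_2^*=5V+|p_2|^2$ and $D_3-D_3^*=55V+5W+\frac{21}2|p_2|^2-|p_3|^2$. Therefore
\begin{equation}\label{five}
\sum_{i<j}h(d_{ij})-5\log5=(\tfrac{35}2\eta-\tfrac12)V+5\eta W+(3\eta-\tfrac1{10})|p_2|^2-\eta|p_3|^2 .
\end{equation}
We cancel the term $5\eta W$ against the interpolation error. Every $d_{ij}$ is at most $2Q=10$, and $h(10)=10.015\ldots$. So
\[
\varepsilon(d_{ij})\ge\varepsilon(10)=\frac{h(10)-\log10}{55^2}>0.0025>\frac\eta{12}.
\]
Formulas \eqref{D} and \eqref{top} give, respectively,
\begin{align*}
\sum_{i<j}\Pi(d_{ij})^2&=-20V+40W+5W_2+18V^2+9|p_2|^2+12\bar p_2y_2-2|p_3|^2+|p_4|^2,\\
|p_4|^2&=20(V+W+W_2)-\tfrac{39}4|p_2|^2-6\bar p_2y_2-\tfrac{10}3|p_3|^2+\tfrac12\bar p_4p_2^2 .
\end{align*}
Substitute the second identity in the first. Since $|y_2|^2\le VW_2$ and $V\le5/3$, we have $6|p_2y_2|\le25W_2+\frac35|p_2|^2$. Also $|p_4|\le c_2\le20/3$. It follows that
\[
\sum_{i<j}\Pi(d_{ij})^2\ge60W-5|p_2|^2-6|p_3|^2 .
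\]
Subtracting $\eta/12$ times this from \eqref{five} leaves
\[
T\le(\tfrac{35}2\eta-\tfrac12)V+(\tfrac{41}{12}\eta-\tfrac1{10})|p_2|^2-\tfrac12\eta|p_3|^2 .
\]
All three coefficients are negative. So $T\ge0$ forces $V=0$. Since $\varepsilon(d_{ij})>\eta/12$ strictly, it also forces every $d_{ij}$ to be a node. The points form a regular pentagon.

\begin{theorem}\label{small}
For $2\le n\le5$ and $Q=n$, the product $\Delta$ is at most $n^n$. Only rotations and relabelings of $P_n$ attain this value.
\end{theorem}

\section{Six and seven points: inequalities for the radii}
\subsection{Two quintic polynomials}
Let $H$ be the interpolant with nodes $1,3,4$, and $G$ the interpolant with nodes $1,\frac52,\frac{19}5$. For $h=H$ or $G$, Lemma~\ref{hermite} gives
\[
0\le T\le\sum_{i<j}h(d_{ij})-q\log q=s_0+\sum_{k=2}^5h_k(D_k-D_k^*),
\]
where $s_0$ is the total interpolation error at the candidate. Expanding as in Appendix~\ref{coeff} shows that the right side is at most the linear combination in Table~\ref{tab:main}. Its entries are rounded to five places, and the estimates below allow for the rounding.

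\begin{table}[H]
\centering
\caption{Coefficients in the upper bounds for $T$. Each column gives one bound.}\label{tab:main}
\begin{tabular}{lrrr}\toprule
Term & $n=7$, $H$ & $n=6$, $H$ & $n=6$, $G$\\\midrule
$1$ & $0$ & $0.02188$ & $0.01422$\\
$\delta$ & $-0.08352$ & $-0.29764$ & $-0.35247$\\
$\delta^2$ & $-0.27202$ & $-0.27202$ & $-0.30075$\\
$\delta W-|y_1|^2$ & $0.27881$ & $0.27881$ & $0.41928$\\
$W$ & $-0.33002$ & $-0.34879$ & $-0.43571$\\
$W_2$ & $0.13461$ & $0.00784$ & $0.04790$\\
$W_3$ & $0.01952$ & $-0.06691$ & $-0.10063$\\\midrule
$|p_2|^2$ & $-0.09926$ & $-0.06399$ & $-0.03964$\\
$\bar p_2y_2$ & $-0.00344$ & $0.01847$ & $0.09998$\\
$\bar p_2y_2'$ & $0.05576$ & $0.08364$ & $0.12578$\\
$|p_3|^2$ & $-0.02936$ & $-0.01848$ & $-0.01452$\\
$\bar p_3y_3$ & $-0.05576$ & $-0.04182$ & $-0.06289$\\
$|p_4|^2$ & $-0.01024$ & $-0.00427$ & $-0.00040$\\
$\bar p_4p_2^2$ & $0.00398$ & $0$ & $0$\\
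$\bar p_5p_2p_3$ & $0$ & $-0.00232$ & $-0.00349$\\\bottomrule
\end{tabular}
\end{table}

We call the rows below the middle line angular. The coefficients of $|p_2|^2,|p_3|^2,|p_4|^2$ are all negative, and we use them to absorb the other angular rows. For $l=2,3$, a real function $\chi(u)$ and $\theta>0$, Cauchy's inequality gives
\begin{equation}\label{absorb}
-\theta|p_l|^2+\bar p_l\s{e^2\chi z^l}\le\frac W{4\theta}\s{u^{l-1}e^2\chi^2}.
\end{equation}
We begin with seven points, where the nodes of $H$ are exactly the squared distances in the candidate.

\subsection{Seven points: a sharp quintic bound}
Here $\kappa=7/2$, and \eqref{stable} becomes
\begin{equation}\label{stable7}
\delta\le\tfrac67,\qquad W\le\tfrac{36}{49}+\tfrac5{14}\delta,\qquad
15W_2\le\tfrac{270}{49}+\tfrac{255}{49}\delta+\tfrac{30}7W+\tfrac47|p_2|^2 .
\end{equation}
So $W<1.05$, and $ue^2\le W$ gives $u<1.8$ at every point.

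\paragraph{The angular rows.}
The two rows containing $p_4$ contribute at most $0.00039|p_2|^4$. Since $|p_2|\le6$, this is at most $0.0141|p_2|^2$. Apply \eqref{absorb} with $\theta=0.075$ for $l=2$ and $\theta=0.0293$ for $l=3$, and discard the term in $|y_1|^2$. We obtain
\begin{equation}\label{seven}
0\le T\le-\alpha\delta-\beta\delta^2+\gamma\delta W+\s{ue^2(R+WK)}-0.01|p_2|^2 .
\end{equation}
Here $\alpha=0.0835\ldots$, $\beta=0.2720\ldots$ and $\gamma=0.2788\ldots$ come from the table, and
\[
R=-0.33+0.1347u+0.0196u^2,\qquad K=0.0001+0.027u+0.011u^2 .
\]

\paragraph{Bounding the radii.}
For $u<1.8$ we have $R+1.05K\le-0.329+0.225u$. Insert this in \eqref{seven}, and bound $0.225W_2$ by the last part of \eqref{stable7}. The terms in $|p_2|^2$ have a nonpositive sum, so
\[
(0.264-0.279\delta)W\le0.083-0.0055\delta-0.272\delta^2 .
\]
The factor on the left is positive. If $W\ge0.35$, then $0.272\delta^2-0.09215\delta+0.0094\le0$, but this quadratic has no real root. Hence $W<0.35$ and every $u$ is below $1.5$. On this range $R+0.35K<-0.06$.

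\paragraph{The equality case.}
If $\delta\ge0$, then
\[
-\alpha\delta+\gamma\delta W\le(\gamma-\alpha/0.35)\delta W\le0.035W,
\]
and \eqref{seven} gives $T\le-0.025W$.

If $\delta<0$, we use $\s{e^4}\le V^2$. Since $\s{e^4}=V-2W+W_2$, this reads $-\delta-\delta^2\le\s{ue^2(2-u)}$. As $\beta>\alpha$, it follows that
\[
T\le\s{ue^2(R+0.35K+\alpha(2-u))}.
\]
The factor multiplying $ue^2$ increases with $u$ and is below $-0.019$ at $u=1.5$. So $T\le-0.019W$.

In both cases $W=0$. Thus every $u$ is $0$ or $1$, and $q=6$ puts exactly one point at the origin. The right side of \eqref{seven} is now at most zero, so every $d_{ij}$ is a node of $H$. The six points on the circle form a regular hexagon.

\begin{theorem}\label{thm7}
For $n=7$ and $Q=7$, the product $\Delta$ is at most $C_7$. Only rotations and relabelings of $S_7$ attain this value.
\end{theorem}

\subsection{Six points: locating the central point}
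Six points need more care, because $C_6$ exceeds $6^6$ by only about three percent. The polynomial $H$ gives preliminary bounds. The polynomial $G$ then places one point near the origin and the rest near the unit circle. The force equation and Theorem~\ref{small} finish the proof.

\paragraph{Preliminary bounds.}
Here $\kappa=3$, and \eqref{stable} gives $\delta\le5/9$ and $8W\le5+2\delta$. Thus $W<0.764$ and $|p_5|\le\sqrt{c_2c_3}<6.2$. In the second column of Table~\ref{tab:main}, the last row is therefore at most $0.0139|p_2|^2+0.0044|p_3|^2$. Apply \eqref{absorb} with $\theta=0.05$ for $l=2$ and $\theta=0.014$ for $l=3$. The angular rows then total at most
\[
0.764\s{ue^2(0.0018+0.0469u+0.0351u^2)}.
\]
Adding the rows $W,W_2,W_3$ makes the factor multiplying $ue^2$ at most $-0.3474+0.0437u-0.04u^2$, which is below $-0.3354$. Hence
\[
(0.335-0.279\delta)W\le0.022-0.2976\delta-0.272\delta^2 .
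\]
This implies
\begin{equation}\label{coarse}
\delta<0.07,\qquad W<0.22,\qquad \s{u(u-0.9)^2}=W+0.2\delta+0.05<0.2 .
\end{equation}
Indeed, the right side is negative for $\delta\ge0.07$. A failure of the second or third bound would make one of
\[
0.272\delta^2+0.23622\delta+0.0517,\qquad 0.3278\delta^2+0.18875\delta+0.02825
\]
nonpositive, and neither has a real root.

In particular $u<1.4$ at every point, and $|p_5|<5.22$. Moreover, at most one point has $u\le\frac12$. For such a point $e^2(1+6u)\ge1$, whereas \eqref{coarse} gives $V+6W=1+(\delta+5W)+W<1.97$.

\paragraph{The finer inequality.}
We now use the third column. Its last row is at most $0.0193|p_2|^2+0.0045|p_3|^2$. Since $\s{uz^2}=\frac32p_2$, the first three angular rows can be rewritten as
\[
-0.06233|p_2|^2+\bar p_2\s{(u-0.9)^2\chi z^2},\qquad \chi=0.07483+0.12578u .
\]
For $l=2$ apply \eqref{absorb} with $\theta=0.043$, replacing $e$ by $u-0.9$ and $W$ by $\s{u(u-0.9)^2}$. For $l=3$ apply it unchanged, with $\theta=0.01$. On $[0,1.4]$ we have $(0.2/0.172)\chi^2\le0.007+0.048u$, by convexity and the endpoint values. So \eqref{coarse} bounds the angular rows by
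\[
\s{u(u-0.9)^2(0.007+0.048u)}+0.022W_2=0.00275+0.01148\delta+0.0166W+0.07W_2 .
\]
The factor multiplying $ue^2$ becomes at most $-0.4191+0.1179u-0.1006u^2$, which is below $-0.384$. Finally, $\delta W-|y_1|^2=\Xi-W$, where
\[
\Xi=VW-|y_1|^2=\sum_{i<j}e_i^2e_j^2d_{ij}\ge0 .
\]
Substituting $\delta=V-1$ gives
\begin{equation}\label{fine}
0\le0.0574+0.26V-0.3V^2-0.8W+0.42\,\Xi .
\end{equation}

Label a point of least modulus $z_0$, and rotate so that $z_0=a\ge0$. The index $j$ will run over the other five points. Put
\[
x=a^2,\qquad f=(1-x)^2,\qquad E=\sum_je_j^2 .
\]

\begin{lemma}\label{near}
One has $x<0.093$ and $E<0.18^2$.
\end{lemma}
\begin{proof}
Suppose first that $x\ge0.48$. Then $\s{(u-0.48)(u-0.9)^2}\ge0$, that is, $W\ge0.28V+0.0828$. Also $\Xi\le VW$ and $0.42V<0.8$. So \eqref{fine} gives
\[
0\le-0.00884+0.070776V-0.1824V^2,
\]
which has no real solution. Hence $x<0.48$. It follows that every $u_j>\frac12$ and $E\le2W<0.44$.

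Next we bound $E$ from below. Cauchy's inequality and \eqref{coarse} give $0.6|p_2|=|\s{(u-0.9)z^2}|\le1$. Thus $\s{(\re z)^2}=(5+\re p_2)/2\le10/3$. Since $\s{ez}=0$, we have $a(1-x)=\sum_je_j\re z_j$, and so
\begin{equation}\label{lowerE}
E\ge0.3xf .
\end{equation}

Now separate $z_0$ in \eqref{fine}, using $\Xi\le f\sum_je_j^2(a+|z_j|)^2+E\sum_ju_je_j^2$. This gives $\sum_j\omega_je_j^2\le\phi(x)$, where
\begin{align*}
\phi(x)&=0.0574+0.26f-0.3f^2-0.8xf,\\
\omega_j&=0.8u_j-0.26+f\bigl(0.6-0.42(a+|z_j|)^2\bigr)+E(0.3-0.42u_j).
\end{align*}
Both $\phi$ and $-xf$ are convex on $[0,\frac23]$. We shall use the values $\phi(0)=0.0174$, $\phi(0.16)<0.0012$ and $\phi(0.48)<0.002$.

Suppose $0.16\le x<0.48$, and use $(a+|z_j|)^2\le2x+2u_j$. The resulting lower bound for $\omega_j$ increases with $u_j$, because $0.84f+0.42E<0.8$. Setting $u_j=\frac12$ gives
\[
\omega_j\ge0.14-f\cdot(0.84x-0.18)>0.07 .
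\]
By \eqref{lowerE}, $\phi(x)-0.021xf\ge0$. This is impossible, because the function is convex and negative at $0.16$ and $0.48$.

Thus $x<0.16$, and convexity gives $\phi(x)\le0.0174-0.1x$. Use instead $(a+|z_j|)^2\le5x+\frac54u_j$. The lower bound again increases with $u_j$, and $u_j>\frac12$ gives
\[
\omega_j\ge0.14+f\cdot(0.3375-2.1x)\ge0.46-2.5x .
\]
So $E\le0.04$, and hence $u_j\ge0.8$. With these two bounds,
\[
\omega_j\ge0.378+f\cdot(0.18-2.1x)\ge0.54-2x .
\]
The two cubic inequalities in $x$ reduce to positive definite quadratics once $x^3$ is replaced by $0.16x^2$. We conclude that
\[
0.3xf\le E\le\frac{0.0174-0.1x}{0.54-2x}.
\]
The left side increases with $x$ and the right side decreases. At $x=0.093$ they equal $0.02295\ldots$ and $0.02288\ldots$, so $x<0.093$. The value of the right side at $x=0$ is below $0.18^2$.
\end{proof}

\paragraph{The force on the inner point.}
We now know that $a<0.305$ and $|e_j|<0.18$. The conjugate of \eqref{force} at $z_0$ reads
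\begin{equation}\label{inner}
-3a=\sum_j\frac1{\bar z_j-a}=\sum_{k=1}^4a^{k-1}\sum_j\bar z_j^{-k}+a^4\sum_j\frac1{\bar z_j^4(\bar z_j-a)} .
\end{equation}
To evaluate the negative powers, use
\[
\bar z^{-k}=z^k(1-ke)+e^2\bar z^{-k}(1+2u+\dots+ku^{k-1}).
\]
By \eqref{mom}, the sum $L_k=\s{z^k(1-ke)}$ vanishes for $k=1,2,3$, and $L_4=(p_4-2p_2^2)/3$. Removing the contribution of $z_0$ gives
\begin{equation}\label{negative}
\Bigl|\sum_j\bar z_j^{-k}-L_k+a^k(k+1-kx)\Bigr|\le g_kE,\qquad (g_1,g_2,g_3,g_4)=(1.11,\,3.3,\,6.3,\,10.3).
\end{equation}
Here $g_k$ bounds $u^{-k/2}(1+2u+\dots+ku^{k-1})$ on $[0.82,1.18]$. This function is convex in $\log u$, so only the endpoints need checking.

Three further estimates control \eqref{inner}. First,
\[
\sum_{k=1}^4a^{2k-1}(k+1-kx)\le\frac{2a}{1-x}\le2a+2.21a^3 .
\]
Second, $|p_4|\le c_2<5.04$ and $|p_2|=2|\s{ez^2}|\le2(x+\sqrt{Ec_2})<1$, so $|L_4|<2.35$. Third, $u_j^{-5/2}\le1-2.5e_j+6e_j^2$ and $\sum_je_j=-x$. The last sum in \eqref{inner} therefore has modulus at most
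\[
\frac{5+2.5x+6E}{1-a/\sqrt{0.82}}<8.2 .
\]
Together these give
\[
a\le4.6a^3+8.2a^4+E(1.11+3.3a+6.3a^2+10.3a^3).
\]
With $E$ replaced by $0.18^2$, the right side is convex in $a$. It is below $0.042$ at $a=0.045$ and below $0.299$ at $a=0.305$. Hence $a<0.045$, and the same inequality then yields
\begin{equation}\label{aE}
a\le1.29E .
\end{equation}

\paragraph{Comparison with five points.}
After centering, the five outer points have squared moduli summing to $5-6x/5$. Theorem~\ref{small} therefore gives
\[
T\le10\log(1-0.24x)+\sum_j\log d_{0j}\le-2.4x+\sum_j\Bigl(\log u_j+\frac x{u_j}-2a\re\frac1{\bar z_j}\Bigr).
\]
For $|e_j|<0.18$ we have $\log u_j\le e_j-0.44e_j^2$. Also $\sum_j1/u_j=5+x+\sum_je_j^2/u_j<5.05$. By \eqref{negative} with $k=1$ and by \eqref{aE},
\[
0\le T\le5.65x+2.22aE-0.44E\le E(12.3E-0.44).
\]
Since $12.3E<0.4$, this forces $E=0$, and then $a=0$. The five outer points lie on the unit circle, and their own product is at least $5^5$. By Theorem~\ref{small} they form a regular pentagon.

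\begin{theorem}\label{thm6}
For $n=6$ and $Q=6$, the product $\Delta$ is at most $C_6$. Only rotations and relabelings of $S_6$ attain this value.
\end{theorem}

Theorems~\ref{small}, \ref{thm7} and~\ref{thm6} together prove Theorem~\ref{main}.

\section{Eight and nine points: a weaker bound}
The configurations $S_8$ and $S_9$ have four and five distinct distances. Interpolating at all of them requires degrees seven and nine, and we have not controlled the additional angular terms. What we can prove without a computer follows from the classical smearing argument for Coulomb systems \cite{ln,sm}.

Let $\mu$ be the sum of the uniform probability measures on the unit discs centered at the $z_i$. Let $\nu$ be the uniform measure of mass $n$ on the disc $|w|\le\sqrt n$. Write $I(\mu,\nu)=\iint\log|w-w'|\,d\mu\,d\nu$. Subharmonicity gives $I(\mu,\mu)\ge\log\Delta-n/4$. The potential of $\nu$ is at most $(n\log n-n+|w|^2)/2$, and $I(\nu,\nu)=\frac12n^2\log n-\frac14n^2$. Since $\mu$ and $\nu$ have equal mass, $I(\mu-\nu,\mu-\nu)\le0$. Combining these facts gives
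\[
\log\Delta\le\tfrac12n^2\log n-\tfrac32N+Q .
\]
Take $Q=N$ and rescale to obtain $M_n/C_n\le n^{n/2}(n-1)^{1-n}2^N\exp(-N/2)$.

\begin{proposition}
One has $C_8\le M_8<1.12\,C_8$ and $C_9\le M_9<1.23\,C_9$.
\end{proposition}

\section{Conclusion}
Through seven points, Mordell's problem can be solved from the first and second variations and a polynomial upper bound for the logarithm. Cubics handle four and five points, one quintic handles seven, and two quintics with a local estimate handle six. No elimination or list of equilibria is required. For the equalities $M_8=C_8$ and $M_9=C_9$, the only proofs known to us remain the interval computations of \cite{jxy}.

\appendix
\section{Moment and interpolation coefficients}\label{coeff}
Table~\ref{tab:moments} is obtained by substituting \eqref{radial}, \eqref{mom} and \eqref{jets} in \eqref{D}. For $n=7$, the term $-|p_5|^2$ of $D_5$ is omitted from the table. For $n=6$ we first eliminate $|p_5|^2$ by \eqref{top}, which reads
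\begin{align*}
|p_5|^2={}&30c_5-25c_4-\bar p_2\s{(10u^3-5u^2)z^2}-\bar p_3\s{(5u^2-\tfrac53u)z^3}\\
&-\tfrac52|p_4|^2+\tfrac56\bar p_4p_2^2+\tfrac5{24}|p_2|^4+\tfrac56\bar p_5p_2p_3 .
\end{align*}
The terms of $D_5$ containing $p_4$ or $|p_2|^4$ then sum to $15|p_4|^2-\frac5{24}|2p_4-p_2^2|^2$, and the second summand is omitted. Since $h_5>0$, both omissions preserve the upper bound.

\begin{table}[H]
\centering
\caption{Exact coefficients of $D_k-D_k^*$, apart from the omitted terms. Blank entries are zero.}\label{tab:moments}
\begin{tabular}{l rrrr rrrr}\toprule
&\multicolumn{4}{c}{$n=6$}&\multicolumn{4}{c}{$n=7$}\\
\cmidrule(lr){2-5}\cmidrule(lr){6-9}
Term & $k=2$ & $3$ & $4$ & $5$ & $k=2$ & $3$ & $4$ & $5$\\\midrule
$\delta$ & $6$&$57$&$358$&$1854$ & $7$&$68$&$429$&$2278$\\
$\delta^2$ & &&$18$&$200$ & &&$18$&$200$\\
$\delta W-|y_1|^2$ & &&&$100$ & &&&$100$\\
$W$ & &$6$&$92$&$728$ & &$7$&$110$&$921$\\
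$W_2$ & &&$6$&$102$ & &&$7$&$164$\\
$W_3$ & &&&$-24$ & &&&$7$\\
$|p_2|^2$ & $1$&$9$&$60$&$365$ & $1$&$66/7$&$3196/49$&$19160/49$\\
$\bar p_2y_2$ & &&$12$&$205$ & &&$12$&$1380/7$\\
$\bar p_2y_2'$ & &&&$30$ & &&&$20$\\
$|p_3|^2$ & &$-1$&$-32/3$&$-215/3$ & &$-1$&$-80/7$&$-4320/49$\\
$\bar p_3y_3$ & &&&$-15$ & &&&$-20$\\
$|p_4|^2$ & &&$1$&$15$ & &&$1$&$90/7$\\
$\bar p_4p_2^2$ & &&& & &&&$10/7$\\
$\bar p_5p_2p_3$ & &&&$-5/6$ & &&&\\\bottomrule
\end{tabular}
\end{table}

Divided differences of the logarithm give the coefficients in Table~\ref{tab:poly}.

\begin{table}[H]
\centering
\caption{Coefficients of the two interpolants, rounded to nine places.}\label{tab:poly}
\begin{tabular}{lrr}\toprule
&$H$&$G$\\\midrule
$h_0$&$-1.615464096$&$-1.669672123$\\
$h_1$&$2.457418730$&$2.614510682$\\
$h_2$&$-1.108959894$&$-1.274914215$\\
$h_3$&$0.310308059$&$0.389177667$\\
$h_4$&$-0.046090875$&$-0.063294800$\\
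$h_5$&$0.002788076$&$0.004192789$\\\bottomrule
\end{tabular}
\end{table}

Each nonconstant entry of Table~\ref{tab:main} is the scalar product of $(h_2,h_3,h_4,h_5)$ with the corresponding four entries of Table~\ref{tab:moments}. The constant $s_0$ is zero for $n=7$. For $n=6$ it is
\[
5\Bigl(h\bigl(\tfrac{5-\sqrt5}2\bigr)+h\bigl(\tfrac{5+\sqrt5}2\bigr)-\log5\Bigr).
\]

\end{document}
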